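# Kerr/CFT Scattering without Separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the match between near-superradiant scattering and thermal two-point functions of a two-dimensional conformal field theory (CFT) does not require a separable wave equation. We consider a charged massive scalar probing an asymptotically flat near-extremal black hole in any dimension $d\ge4$, and we use neither hidden symmetries nor field equations. Firstly, we prove that each real conformal weight of the near-horizon geometry governs one eigenvalue of the absorption operator. This eigenvalue is asymptotic to the CFT absorption rate times a strictly positive constant defined in the extremal geometry. Secondly, we treat the modes below the Breitenlohner–Freedman bound. Their absorption is given by a finite matrix built from the retarded conformal correlator and one reflection matrix. The Kerr greybody factors are recovered as a special case.

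**Keywords:** Black holes, Kerr/CFT, Greybody factors, Superradiance

## 1 Introduction

The absorption of waves by a rapidly spinning Kerr black hole was computed by Starobinsky, Churilov, Teukolsky and Press [1, 2]. Following an idea of Maldacena and Strominger [3], Bredberg, Hartman, Song and Strominger recognized in the near-superradiant result the Fourier transform of a thermal CFT two-point function [4]. The match was extended to charged and five-dimensional black holes in [5, 6]. It is the main dynamical evidence for the Kerr/CFT correspondence in Compère's review [7].

These computations first reduce the wave equation to a radial ordinary differential equation, which requires a hidden symmetry of the entire spacetime. The review expects the match to hold for all near-extremal black holes, and its fourth open problem asks for a general scattering theory. Its fifth problem concerns the modes below the Breitenlohner–Freedman (BF) bound.

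The difficulty is mode mixing. Without separability, a wave of any multipole generally excites the near-horizon mode of lowest weight, which then dominates the absorption. Even the corrections to that contribution can exceed the contribution of a higher weight. One cannot expect the CFT formula to hold partial wave by partial wave.

We will prove that it holds eigenvalue by eigenvalue. This solves the fourth problem for scalar probes of asymptotically flat black holes. We will also obtain the absorption of the modes at and below the BF bound in the same generality.

### 1.1 Earlier work

Recent progress has enlarged the list of separable equations. In particular, Hintz separated the gravito-electromagnetic perturbations of Kerr–Newman [8], and their near-extremal regime was studied in [9]. Scalar equations also separate on near-horizon geometries themselves [10]. This was used to compare black rings with a CFT [11], but a computation confined to that region does not determine the absorption of waves sent from infinity.

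Matching through an AdS$_2$ correlator, and the log-periodicity below the BF bound, are familiar from [12] and, for Kerr, from [2, 4]. The mixing of AdS$_2$ exponents by a weak lattice was studied perturbatively in [13]. The closest rigorous work known to us is Hintz's analysis of the quasinormal modes of near-extremal Reissner–Nordström–de Sitter black holes [14], which are spherically symmetric. We share its strategy of combining uniform estimates for the throat and for the extremal exterior. The red-shift multiplier [17], weighted spaces on cylindrical ends [18] and Kato's radial energy [19] are standard tools.

### 1.2 Organization of the paper

Section 2 defines the problem and states the results. Sections 3 and 4 analyze the near-horizon and far regions, and Section 5 matches them. Section 6 treats the modes below the BF bound. We compare with the CFT and with Kerr in Section 7 and summarize in Section 8.

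## 2 Near-Extremal Black Holes and their Probes

### 2.1 Class of backgrounds

We consider a family of smooth metrics $g$, gauge fields $A$ and real mass functions $\mu^2$, labelled by $\tau=4\pi T_H\in[0,\tau_0)$. The exterior, with its future horizon, is $\mathbb R_t\times Z$. The connected manifold $Z$ is the union of a compact set, a collar $[0,1)_x\times\Sigma$ with $\Sigma$ compact, and a Euclidean end with radius $r$.

The fields are invariant under $\partial_t$ and under a torus of rotations $\partial_{\phi^i}$, which may be trivial. The torus preserves $x$ and acts linearly on the end. As $\tau\to0$, the fields converge smoothly on compact sets outside the horizon, and the horizon potentials $\Omega^i,\Phi$ converge. We make three assumptions.

- *Timelike orbits.* At each point outside the horizon, including for $\tau=0$, some combination of $\partial_t$ and the $\partial_{\phi^i}$ is timelike.

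- *AdS$_2$ throat.* On the collar, $t=v$ is an ingoing coordinate. In coordinates $y^a$ on $\Sigma$ that corotate with the horizon $x=0$,
$$
\begin{aligned}
ds^2&=\Xi\,(-f\,dv^2+2\,dv\,dx)+\gamma_{ab}(dy^a+xK^adv)(dy^b+xK^bdv),\\
A&=(-\Phi+xe_1)\,dv+B_a(dy^a+xK^adv),\qquad f=x(\tau+xf_1).
\end{aligned}\tag{2.1}
$$
With $\rho=x+\tau$ and some $\epsilon>0$,
$$
(\Xi,\gamma,B,\mu^2,K,f_1,e_1)=(\Xi_*,\gamma_*,B_*,\mu_*^2,\,k^i\partial_{\phi^i},\,1,\,e)+O(\rho^\epsilon).\tag{2.2}
$$
Starred fields depend only on $y$, with $\Xi_*$ and $\gamma_*$ positive, and $k^i,e$ are constants. The error bound is preserved by the derivatives $\rho\partial_x$ and $\partial_y$.

- *Asymptotic flatness.* Uniformly in $\tau$, and up to terms $O(r^{-2})$ that gain a factor $r^{-1}$ with each derivative,
$$
ds^2=-\Big(1-\frac{2M}r\Big)dt^2+\Big(1+\frac{2M}r\Big)d\vec x^{\,2},\qquad A=-\frac Qr\,dt,\qquad \mu^2=\mu_\infty^2+\frac{\mu_1}r .\tag{2.3}
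$$
Here $\mu_\infty\ge0$, and the $1/r$ terms are absent for $d>4$.

The form (2.1) is Gaussian null coordinates with a rescaled affine parameter. The leading terms in (2.2) are those given by the near-horizon symmetry theorems [15]. A family with such a horizon that is smooth in $(x,\tau)$ has $\epsilon=1$. Smaller $\epsilon$ allows non-integer powers like those found in [16]. Ergoregions are allowed, the horizon topology is arbitrary, and no $t$-$\phi$ reflection symmetry is assumed.

### 2.2 Greybody factors

The probe obeys $(D^\mu D_\mu-\mu^2)\Psi=0$ with $D=\nabla-iqA$. We take $\Psi=e^{-i\omega t}u$, where $\partial_{\phi^i}u=im_iu$. All functions below have these fixed $m_i$, and all cutoffs are invariant under the torus. The near-superradiant regime is $\tau\to0$ with
$$
n=\frac{\omega-m_i\Omega^i-q\Phi}{2\pi T_H}\tag{2.4}
$$
in a bounded interval. We assume that the limiting frequency $\omega_*$ exceeds $\mu_\infty$, so that the wave propagates at infinity.

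After multiplication by $\sqrt{-g}$, the equation reads $P_\tau u=0$. The operator $P_\tau$ is formally symmetric for a fixed density on $Z$. We choose this density to be Euclidean at infinity and equal to $dx\,d\nu$ near the horizon, where $d\nu$ is the area element of $\gamma_*$. The extremal operator $P_0$ is taken at frequency $\omega_*$.

A covector that annihilates a timelike vector is spacelike. Hence adding a large positive function times $\sum_i(\partial_{\phi^i}^2+m_i^2)$, which vanishes on our functions, makes $P_\tau$ elliptic outside the horizon. Interior regularity and unique continuation therefore apply.

At infinity, (2.3) gives
$$
P_\tau=H+W_\infty,\qquad H=\Delta+p^2+\frac\zeta r,\qquad p^2=\omega^2-\mu_\infty^2 .\tag{2.5}
$$
Here $\zeta$ is a real constant and $W_\infty$ is a symmetric second-order operator with $O(r^{-2})$ coefficients. Expand $u=r^{-(d-2)/2}\sum_lU_l(r)\Upsilon_l$ in orthonormal spherical harmonics. The incoming and outgoing amplitudes are defined by
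$$
U_l=p^{-1/2}\big(a_le^{-i\Theta}+b_le^{i\Theta}\big)+o(1),\qquad \Theta=pr+\frac{\zeta}{2p}\log r .\tag{2.6}
$$

A *scattering solution* is a solution with $r^{-1}u\in L^2$ at infinity and $a,b\in\ell^2$ that is ingoing at the horizon. Ingoing means that $u$, $\partial_xu$, $x\partial_x^2u$, $x^{1/2}\partial_y\partial_xu$ and $\partial_y^2u$ are square integrable near $x=0$. This admits all smooth functions and excludes the outgoing behavior $x^{in}$.

Let $\mathcal S_\tau$ be the space of scattering solutions. Current conservation gives
$$
|a|^2-|b|^2=n\,\|\mathcal Tu\|^2,\qquad \mathcal Tu=(\tau/2)^{1/2}\,u|_{x=0},\tag{2.7}
$$
where the norm uses the area element of the horizon.

We will see that, for small $\tau$, $\mathcal S_\tau$ is a Hilbert space with norm $N(u)^2=|a|^2+|b|^2$ and that $\mathcal T$ is compact. Let $s_1\ge s_2\ge\dots$ be its singular values. The *greybody factors* are the stationary values of the ratio of absorbed to incoming flux,
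$$
\sigma_j=\frac{2ns_j^2}{1+ns_j^2}.\tag{2.8}
$$
When the scattering matrix $\mathbb S:a\mapsto b$ exists, they are the eigenvalues of $1-\mathbb S^*\mathbb S$ in order of decreasing modulus. The definition also covers a solution without incoming wave, for which $\sigma_j=-\infty$.

### 2.3 Main results

The near-horizon geometry determines an effective charge and a self-adjoint operator on $L^2(\Sigma,d\nu)$,
$$
k=k^im_i+qe,\qquad L=-D^a(\Xi_*D_a)+\Xi_*\mu_*^2 .\tag{2.9}
$$
Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $L$, with orthonormal eigenfunctions $Y_j$, and set
$$
\beta_j^2=\lambda_j+\tfrac14-k^2 .\tag{2.10}
$$
A finite number $\nu\ge0$ of modes lie below the BF bound. For these we write $\beta_j=i\delta_j$ with $\delta_j>0$. For $j>\nu$ we take $\beta_j\ge0$.

For each such real value $\beta$, let $\mathcal V_\beta$ be the space of solutions of $P_0u=0$ that obey the conditions above at infinity and behave as
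$$
u=x^{-\frac12+ik+\beta}\big(c(u)+o(1)\big),\qquad x\to0,\tag{2.11}
$$
in $L^2(\Sigma)$, with $c(u)$ in the corresponding eigenspace of $L$. For the indices with $\beta_j=\beta$, define $\sigma_j^{\rm match}$ as the leading stationary values of $\|c(u)\|^2/|a(u)|^2$ on $\mathcal V_\beta$, in decreasing order. For a simple eigenvalue this is just the maximum of the ratio. These numbers depend on neither $\tau$ nor $n$.

**Result 1 (real weights).** *For each $j>\nu$, one has $0<\sigma_j^{\rm match}<\infty$. As $\tau\to0$, uniformly for bounded $n$,*
$$
\sigma_j=\sigma_j^{\rm match}\,\sigma_j^{\rm near}\,(1+o(1)),
$$
$$
\sigma_j^{\rm near}=\frac{\tau^{2\beta_j}}{\Gamma(2\beta_j)^2}\,\frac{\sinh\pi n}{2\pi}\,\Big|\Gamma\big(\tfrac12+\beta_j+ik\big)\Big|^2\,\Big|\Gamma\big(\tfrac12+\beta_j+i(n-k)\big)\Big|^2 .\tag{2.12}
$$
*If $\beta_j=0$, the first factor in (2.12) is replaced by $1/\log^2\tau$.*

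No non-resonance condition is needed here, even when $\nu>0$. For the remaining modes, define
$$
\mathcal A(\beta)=\frac{\Gamma(1-in)\,\Gamma(2\beta)}{\Gamma(\frac12+\beta-ik)\,\Gamma(\frac12+\beta-i(n-k))},\qquad
G=\operatorname{diag}_{j\le\nu}\Big(\tau^{-2i\delta_j}\frac{\mathcal A(i\delta_j)}{\mathcal A(-i\delta_j)}\Big).\tag{2.13}
$$

**Result 2 (complex weights).** *There is a $\nu\times\nu$ matrix $\mathsf r$ with $\|\mathsf r\|<1$, determined by $P_0$, with the following property. As long as $\det(1-\mathsf rG)$ stays away from zero, $\sigma_1,\dots,\sigma_\nu$ differ by $o(1)$ from the eigenvalues of*
$$
(1-G^*G)\,(1-\mathsf rG)^{-1}\,(1-\mathsf r\mathsf r^*)\,(1-G^*\mathsf r^*)^{-1},\tag{2.14}
$$
*and the scattering matrix exists for small $\tau$. The condition holds automatically if $n\ge0$ or $\nu=0$.*

A version of (2.14) that remains valid at the zeros of the determinant is given in (6.3). In what follows, $C$ denotes constants independent of $\tau$ and $n$, and $\eta_j=\operatorname{Re}\beta_j$.

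## 3 The Near-Horizon Region

### 3.1 The AdS$_2$ operator

Let $\vartheta=(\det\gamma/\det\gamma_*)^{1/2}$ and $\mathcal D=-i(n\tau/2+qxe_1)-xK^a\partial_a$. Inverting (2.1), one finds that $-P_\tau$ is the operator of the Hermitian form
$$
\int\vartheta\Big[f|u_x|^2+2\operatorname{Re}(\bar u_x\,\mathcal Du)+\Xi\big(\gamma^{ab}\overline{D_au}\,D_bu+\mu^2|u|^2\big)\Big]dx\,d\nu .\tag{3.1}
$$
The inward flux is $-\operatorname{Im}\int_\Sigma\vartheta\,\bar u\,(fu_x+\mathcal Du)\,d\nu$. Its value at $x=0$ is the right-hand side of (2.7). Keeping the leading terms of (2.2) gives
$$
P_\tau=P^\circ+W,\qquad P^\circ=\partial_x\,x\rho\,\partial_x-i(n\tau+2kx)\partial_x-ik-L .\tag{3.2}
$$

On $[0,\infty)\times\Sigma$ we use the norms
$$
\begin{aligned}
\|F\|_{\mathcal Y^\alpha}^2&=\int_0^\infty\rho^{-2\alpha}\|F\|^2_{L^2}\,dx,\\
\|u\|_{\mathcal X^\alpha}^2&=\int_0^\infty\rho^{-2\alpha}\Big(\|x\rho u_{xx}\|_{L^2}^2+\|\rho u_x\|_{L^2}^2+x\rho\|u_x\|_{H^1}^2+\|u\|_{H^2}^2\Big)dx,
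\end{aligned}\tag{3.3}
$$
where the inner norms are taken on $\Sigma$.

By (2.2) and (3.1), $W$ is a sum of the derivatives that appear in (3.3), with coefficients $O(\rho^\epsilon)$. For the mixed derivative this uses $x\le(x\rho)^{1/2}$. For $\tau>0$ the restriction to the horizon is a compact map into $L^2(\Sigma)$, and rescaling $x$ by $\tau$ gives
$$
\tau^{1/2}\|u(0)\|_{L^2}\le C\tau^\alpha\|u\|_{\mathcal X^\alpha}.\tag{3.4}
$$

For $\tau>0$, the ingoing solutions of $P^\circ u=0$ are $R_j(x/\tau)Y_j$, where, as in [4, 6],
$$
R_j(z)={}_2F_1\big(\tfrac12-ik+\beta_j,\ \tfrac12-ik-\beta_j;\ 1-in;\ -z\big).\tag{3.5}
$$
At large $z$ they behave as follows:

- for $\beta_j>0$, as $\mathcal A(\beta_j)z^{-\frac12+ik+\beta_j}$;
- for $\beta_j=i\delta_j$, as $\sum_\pm\mathcal A(\pm i\delta_j)z^{-\frac12+ik\pm i\delta_j}$;
- for $\beta_j=0$, as $\mathcal A_0z^{-\frac12+ik}\log z$, with $\mathcal A_0=\lim_{\beta\to0}2\beta\mathcal A(\beta)$.

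None of these coefficients vanishes for real $n$.

Let $\mathring{\mathcal X}^\alpha\subset\mathcal X^\alpha$ be the subspace on which $u(0)\perp Y_j$ whenever $\eta_j<\alpha$. No condition is imposed when $\tau=0$.

**Lemma 1.** *If $\alpha>0$ differs from every $\eta_j$, then $P^\circ:\mathring{\mathcal X}^\alpha\to\mathcal Y^\alpha$ is invertible, uniformly in $\tau\ge0$ and bounded $n$.*

*Proof.* For $\tau=0$, $P^\circ$ multiplies $x^{-\frac12+ik+\gamma}Y_j$ by $\gamma^2-\beta_j^2$. On the line $\operatorname{Re}\gamma=\alpha$, the modulus of this factor is comparable to $1+|\gamma|^2+|\lambda_j|$. The Mellin transform gives the claim. The same argument works for any real $\alpha\ne\pm\eta_j$.

For $\tau>0$, the substitution $x=\tau z$ rescales both norms equally, so we may take $\tau=1$. Each component along $Y_j$ obeys
$$
(z\rho u')'-i(n+2kz)u'-(\lambda+ik)u=F,\qquad\rho=1+z.\tag{3.6}
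$$
Near $z=0$, solutions in our space satisfy the Volterra equation
$$
u'(z)=z^{in-1}(1+z)^{2ik-in-1}\int_0^z\xi^{-in}(1+\xi)^{in-2ik}\big(F+(\lambda+ik)u\big)\,d\xi .
$$
By Hardy's inequality there is exactly one such solution for each value of $u(0)$.

At infinity the homogeneous solutions behave as $z^{-\frac12+ik\pm\beta_j}$, with a logarithm if $\beta_j=0$. If $\eta_j<\alpha$, both lie in the space, and variation of constants with $u(0)=0$ gives a bounded inverse. If $\eta_j>\alpha$, only the decaying one lies in the space. It is independent of $R_j$ because $\mathcal A(\beta_j)\ne0$, and these two solutions give a bounded Green's operator. Thus each component is invertible, continuously in $n$.

It remains to obtain a uniform bound at large $\lambda$. By density we may take $u$ smooth with bounded support. Let $\|\cdot\|$ be the norm of $L^2(\rho^{-2\alpha}dz)$ and let $I=\lambda\|u\|^2+\|(z\rho)^{1/2}u'\|^2$. Multiplying (3.6) by $\rho^{-2\alpha}\bar u$ and taking the real part gives
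$$
I\le\|u\|\big(\|F\|+C\|\rho u'\|\big).\tag{3.7}
$$
Next let $\theta$ be a decreasing cutoff equal to $1$ on $[0,1]$. The red-shift multiplier $\theta\bar u'$ gives
$$
\operatorname{Re}\int\theta F\bar u'=\frac12\int\big[\theta(z\rho)'-\theta'z\rho\big]|u'|^2+\frac\lambda2\Big(|u(0)|^2+\int\theta'|u|^2\Big)+k\operatorname{Im}\int\theta u\bar u' .
$$
The first bracket is at least $\theta$. Hence $\|\rho u'\|^2\le C(\|F\|^2+I)$ for $\lambda\ge1$.

Inserting this in (3.7) yields $I\le C\lambda^{-1/2}I^{1/2}(\|F\|+I^{1/2})$. For large $\lambda$ we get $\lambda I\le C\|F\|^2$, and then $\|\rho u'\|\le C\|F\|$. Equation (3.6) bounds $\|z\rho u''\|$. Summing over $j$ proves the lemma. ∎

### 3.2 Dressed modes

Fix $\eta_{\max}\in\{0,\eta_1,\eta_2,\dots\}$, and let $J$ be the number of modes with $\eta_j\le\eta_{\max}$. Choose $\epsilon'\in(0,\epsilon)$ smaller than the distance from each of $0,\eta_1,\dots,\eta_J$ to the next larger $\eta_j$. From now on $\alpha=\eta_{\max}+\epsilon'$.

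Let $\tilde\chi$ equal $1$ for $x\le x_0$ and vanish for $x\ge2x_0$. For $\tau\le x_0$, the operator $\tilde\chi W$ has norm $O(x_0^\epsilon)$. For small $x_0$, Lemma 1 therefore holds for $\tilde P=P^\circ+\tilde\chi W$ at the finitely many weights $\alpha$ and $\eta_j+\epsilon'$, $j\le J$.

We normalize the AdS$_2$ modes as
$$
\varphi_j^\circ=w_j\,\tau^{-\frac12+ik}R_j(x/\tau)Y_j,\qquad
w_j=\begin{cases}1,&j\le\nu,\\ \big(\mathcal A_0\log(1/\tau)\big)^{-1},&\beta_j=0,\\ \tau^{\beta_j}/\mathcal A(\beta_j),&\beta_j>0.\end{cases}\tag{3.8}
$$
On $x\le2x_0$, these functions and their $\rho\partial_x$ derivatives are $O(\rho^{\eta_j-1/2})$. So $\tilde\chi W\varphi_j^\circ$ is bounded in $\mathcal Y^{\eta_j+\epsilon'}$. Inverting $\tilde P$ at that weight, we define the *dressed modes*
$$
\varphi_j=\varphi_j^\circ-\tilde P^{-1}\big(\tilde\chi W\varphi_j^\circ\big).\tag{3.9}
$$
They solve $P_\tau\varphi_j=0$ exactly for $x\le x_0$. Since $\tau^{\eta_j+\epsilon'}=o(|w_j|)$, the bound (3.4) gives
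$$
\tau^{1/2}\varphi_j(0)=w_j\big(\tau^{ik}Y_j+o(1)\big).\tag{3.10}
$$
The error here is small relative to $w_j$, however small $w_j$ is. This is what protects the higher weights from mixing.

### 3.3 The extremal limit

Call a sequence $\tau\to0$ *admissible* if $n$ and the phases $\tau^{i\delta_j}$ converge. Every sequence has an admissible subsequence.

Along an admissible sequence, $\varphi_j^\circ$ converges smoothly on compact subsets of $x>0$. The correction in (3.9) is bounded, and any weak limit of it solves the corresponding problem at $\tau=0$, whose solution is unique. Hence $\varphi_j$ converges in $H^1_{\rm loc}$ to a solution $\varphi_{j,0}$.

For $j>\nu$, the leading term of $\varphi_{j,0}$ is $x^{-\frac12+ik+\beta_j}Y_j$. For oscillating modes we define amplitudes $c^\pm\in\mathbb C^\nu$ by writing leading terms as
$$
x^{-\frac12+ik}\sum_{j\le\nu}\delta_j^{-1/2}\big(c_j^+x^{i\delta_j}+c_j^-x^{-i\delta_j}\big)Y_j .\tag{3.11}
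$$
The amplitudes of $\sum_{j\le\nu}\ell_j\varphi_{j,0}$ are then the limits of $\mathsf c^\pm\ell$, where
$$
\mathsf c^\pm=\operatorname{diag}\big(\delta_j^{1/2}\mathcal A(\pm i\delta_j)\,\tau^{\mp i\delta_j}\big),\qquad \mathsf c^+=G\,\mathsf c^-,\qquad|\mathsf c_j^-|^2-|\mathsf c_j^+|^2=\frac n2 .\tag{3.12}
$$
The last identity follows from $|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s$ and $|\Gamma(is)|^2=\pi/(s\sinh\pi s)$.

We will use three properties of the extremal equation.

- *Independence.* The $\varphi_{j,0}$, $j\le J$, are linearly independent modulo $\mathcal X^\alpha$ near $x=0$. Indeed, in a nontrivial combination the leading terms with the smallest $\eta_j$ do not lie in $\mathcal X^{\eta_j+\epsilon'}$, while everything else does.

- *Expansion.* Let a solution of $P_0u=0$ lie in $\mathcal X^{\alpha_1}$ near $x=0$, where $-\epsilon'\le\alpha_1<\alpha$ and $\alpha_1\ne\pm\eta_j$. Modulo $\mathcal X^\alpha$, it is a combination of the dressed powers $x^{-\frac12+ik\pm\beta_j}Y_j$ with $\alpha_1<\pm\eta_j<\alpha$. When $\beta_j=0$, the second power is replaced by $x^{-\frac12+ik}\log x\,Y_j$. To see this, note that $P^\circ u=-Wu$ lies in $\mathcal Y^{\alpha_1+\epsilon}$ near $x=0$. Shift the Mellin contour by less than $\epsilon$, subtract the dressed residues, and repeat finitely many times [18].

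- *Flux.* A solution that is $O(x^{-1/2})$ carries the inward flux $|c^-|^2-|c^+|^2$, as one finds by evaluating the conserved flux at $x\to0$. In particular $|a|=|b|$ on each $\mathcal V_\beta$.

## 4 The Far Region

**Lemma 2.** *Let $r_0$ be large. For every $a\in\ell^2$ and $F$ with $rF\in L^2(r>r_0)$, there is a unique solution of $P_\tau u=F$ with $u|_{r_0}=0$, $r^{-1}u\in H^2$ and incoming amplitude $a$. Uniformly in $\tau$ and $n$,*
$$
\|r^{-1}u\|_{H^2}+|b|\le C\big(\|rF\|_{L^2}+|a|\big).\tag{4.1}
$$
*The same holds with $a$ and $b$ exchanged, and with $H$ in place of $P_\tau$.*

*Proof.* For the operator $H$, each partial wave obeys
$$
U''+\Big(p^2+\frac\zeta r-\frac\Lambda{r^2}\Big)U=F,\qquad\Lambda=l(l+d-3)+\tfrac14(d-2)(d-4)\ge0 .
$$
The source is integrable, so (2.6) holds. The outgoing homogeneous solution has no zero, since it carries nonzero flux. Hence $U(r_0)=0$ and $a$ determine $U$.

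Put
$$
I^2=\int_{r_0}^\infty r^{-2}\Big(|U'|^2+|U|^2+\frac\Lambda{r^2}|U|^2\Big)dr,\qquad E=|U'|^2+\Big(p^2+\frac\zeta r-\frac\Lambda{r^2}\Big)|U|^2 .
$$
The Wronskian identity gives $\big||b|^2-|a|^2\big|\le\|rF\|\,I$. Moreover,
$$
E'=2\operatorname{Re}(F\bar U')+\Big(\frac{2\Lambda}{r^3}-\frac\zeta{r^2}\Big)|U|^2,\qquad E(\infty)=2p\,(|a|^2+|b|^2).
$$
Integrating from $r$ to infinity,
$$
E(r)+2\int_r^\infty\frac{\Lambda|U|^2}{r'^3}\,dr'\le\mathcal B:=C\big(|a|^2+\|rF\|\,I+I^2\big),\tag{4.2}
$$
with $C$ independent of $\Lambda$ and $r_0$.

Since $E(r_0)\ge0$, we have both $\int\Lambda|U|^2r^{-3}\le\mathcal B/2$ and $E\le\mathcal B$. Integrating the second inequality against $r^{-2}$ and using the first gives $I^2\le C\mathcal B/r_0$. For large $r_0$ this implies
$$
I\le C\big(r_0^{-1/2}|a|+r_0^{-1}\|rF\|\big).
$$

We sum over partial waves and apply elliptic regularity to obtain (4.1) for $H$. The map $rF\mapsto r^{-1}u\in H^2$ at $a=0$ has norm $O(1/r_0)$. On the other hand, $\|rW_\infty u\|\le C\|r^{-1}u\|_{H^2}$ with $C$ independent of $r_0$. A Neumann series completes the proof. The argument is symmetric in $a$ and $b$. ∎

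We also need the Rellich–Kato–Agmon theorem [20, §§17.2 and 30.2]. For a symmetric operator of the form (2.5) with $p>0$, it states that a solution with $r_1^{-1}\int_{r_1<r<2r_1}|u|^2\to0$ vanishes near infinity.

By (4.2), the contribution of each partial wave to this average is at most $C\mathcal B$, and these bounds are summable. If $a=b=0$, dominated convergence shows that the average tends to zero. Together with unique continuation, this gives
$$
P_\tau u=0,\quad r^{-1}u\in L^2\text{ at infinity},\quad a=b=0\qquad\Longrightarrow\qquad u=0,\tag{4.3}
$$
whatever the behavior of $u$ at the horizon.

By a *test function* we mean a smooth function that vanishes near the horizon and, near infinity, solves $Hu=0$ with finitely many partial waves. A test function at $\tau=0$ extends to nearby $\tau$ with the same amplitudes. By dominated convergence, $rP_\tau u$ then converges in $L^2$.

Green's formula expresses each amplitude $a_l,b_l$ of a solution $g$ as a pairing $\langle g,P_\tau u\rangle$ with a test function. Outgoing test functions measure $b_l(g)$ and incoming ones measure $a_l(g)$. It follows that the amplitudes of solutions are continuous under weak convergence of $r^{-1}g$ as $\tau\to0$. By Fatou's lemma, $N$ is lower semicontinuous.

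## 5 Matching the Two Regions

### 5.1 Uniform estimates

Let $\chi$ be supported in $x<x_0$ and equal to $1$ for $x\le x_0/2$. We use two Hilbert spaces of functions on $Z$.

- The space $\mathbf Y_\tau$ has the norm of $\mathcal Y^\alpha$ on the collar, the $L^2$ norm on compact sets, and the norm $\|rF\|_{L^2}$ at infinity.
- The space $\mathbf X_\tau$ consists of the $\psi\in H^2_{\rm loc}$ with $\chi\psi\in\mathring{\mathcal X}^\alpha$ and, at infinity, $r^{-1}\psi\in H^2$, $rH\psi\in L^2$ and $a(\psi)\in\ell^2$. It carries the corresponding norm.

The map $P_\tau:\mathbf X_\tau\to\mathbf Y_\tau$ is uniformly bounded, and $N(\psi)\le C\|\psi\|$.

Test functions are dense in $\mathbf X_0$. Near $x=0$ one cuts off in $\log x$. At infinity one approximates $(H\psi,a)$ by compactly supported data with finitely many partial waves and uses Lemma 2.

**Lemma 3.** *For small $\tau\ge0$, the map $P_\tau:\mathbf X_\tau\to\mathbf Y_\tau$ has a uniformly bounded right inverse.*

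*Proof.* Split $F$ by a partition of unity. On the collar apply $\tilde P^{-1}$. At infinity apply Lemma 2 with $a=0$. In the middle apply the Dirichlet resolvent, at a non-real point, of the symmetric elliptic operator of Section 2.2. Multiply the three results by slightly larger cutoffs and add them.

This defines a uniformly bounded $\mathcal R:\mathbf Y_\tau\to\mathbf X_\tau$ with $P_\tau\mathcal R=1+\mathcal E$. The error $\mathcal EF$ is bounded in $H^1$ and supported in a fixed compact set $\mathcal K$ outside the horizon.

If the lemma fails, there is a sequence $\tau\to0$, possibly constant, and there are unit vectors $g_\tau\in\mathbf Y_\tau^*$ with $|\langle g_\tau,P_\tau\psi\rangle|\le o(1)\|\psi\|$ for all $\psi$. Taking $\psi=\mathcal RF$ shows that $g_\tau$, localized near $\mathcal K$, is bounded below in $H^{-1}$. By compactness of $L^2\subset H^{-1}$, a subsequence has a nonzero weak limit $g$.

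This limit has $r^{-1}g\in L^2$ at infinity and satisfies $\langle g,P_0\psi\rangle=0$ for all test functions. Thus $P_0g=0$ and $a(g)=b(g)=0$, which contradicts (4.3). ∎

By (3.10), each $u\in\mathcal S_\tau$ has a unique decomposition
$$
u=\chi\sum_{j\le J}\ell_j\varphi_j+\psi,\qquad\psi\in\mathbf X_\tau .\tag{5.1}
$$
The coefficients $\ell_j$ are fixed by the components of $u(0)$ along $Y_1,\dots,Y_J$. Given an admissible sequence, we define $\mathcal S_0$ as the space of solutions of $P_0u=0$ of the form (5.1) with $\varphi_{j,0}$ in place of $\varphi_j$. There the decomposition is unique by the independence property.

**Lemma 4.** *For small $\tau\ge0$ and $u\in\mathcal S_\tau$, one has $|\ell|+\|\psi\|_{\mathbf X_\tau}\le CN(u)$.*

*Proof.* We have $P_\tau\psi=-\sum_j\ell_j[P_\tau,\chi]\varphi_j$. Lemmas 1 and 2 applied to cutoffs of $\psi$, together with interior regularity, give
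$$
\|\psi\|_{\mathbf X_\tau}\le C\big(|\ell|+N(u)+\|\psi\|_{H^1(\mathcal K)}\big)\tag{5.2}
$$
for a fixed compact set $\mathcal K$ outside the horizon.

Suppose that $|\ell|+\|\psi\|=1$ and $N(u)\to0$ along a sequence. An admissible subsequence has a weak limit in $\mathcal S_0$ with $N=0$. This limit vanishes by (4.3). By uniqueness of the decomposition, $\ell\to0$ and $\psi\to0$ in $H^1(\mathcal K)$. This contradicts (5.2). ∎

In particular $\mathcal S_\tau$ is complete and $\mathcal T$ is compact, as announced in Section 2.2.

### 5.2 The cost of exciting the throat

For $\ell\in\mathbb C^J$ define
$$
\mathcal Q_\tau(\ell)=\min\{N(u)^2:\ u\in\mathcal S_\tau,\ \ell(u)=\ell\}.\tag{5.3}
$$
Every $\ell$ is attained, by Lemma 3. So $\mathcal Q_\tau$ is a Hermitian form, and it is positive definite by Lemma 4. The same holds for $\mathcal Q_0$.

**Lemma 5.** *Along an admissible sequence, $\mathcal Q_\tau\to\mathcal Q_0$.*

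*Proof.* The minimizers for a fixed $\ell$ are bounded, by Lemmas 3 and 4. Their weak limits lie in $\mathcal S_0$ and have the same $\ell$. Lower semicontinuity gives $\liminf\mathcal Q_\tau(\ell)\ge\mathcal Q_0(\ell)$.

Conversely, let $\chi\sum\ell_j\varphi_{j,0}+\psi_0$ be the minimizer at $\tau=0$. Choose a test function $\tilde\psi_0$ within distance $\varepsilon$ of $\psi_0$ in $\mathbf X_0$, and extend it to $\tilde\psi_\tau$. Then
$$
\limsup\Big\|P_\tau\Big(\chi\sum_j\ell_j\varphi_j+\tilde\psi_\tau\Big)\Big\|_{\mathbf Y_\tau}\le C\varepsilon .
$$
Lemma 3 removes this error by a correction of size $O(\varepsilon)$ in $\mathbf X_\tau$, which does not change $\ell$. Hence $\limsup\mathcal Q_\tau(\ell)^{1/2}\le\mathcal Q_0(\ell)^{1/2}+C\varepsilon$ for every $\varepsilon>0$. ∎

### 5.3 Derivation of Result 1

Take $\eta_{\max}$ large enough to include the mode of interest, and let $\mathsf w=\operatorname{diag}(w_j)$. Equations (3.4), (3.10) and (5.1), with Lemma 4, give
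$$
\mathcal Tu=2^{-1/2}\,V\mathsf w\,\ell(u)+O(\tau^\alpha)N(u),\qquad V^*V=1+o(1),\tag{5.4}
$$
where $V$ maps $\mathbb C^J$ to functions on the horizon.

The remainder shifts each singular value by $O(\tau^\alpha)$, which is $o(\min_j|w_j|)$. The factor $V$ changes each singular value by a relative amount $o(1)$, and so does replacing $\mathcal Q_\tau$ by $\mathcal Q_0$. Thus $s_1,\dots,s_J$ are asymptotic to the singular values of
$$
2^{-1/2}\,\mathsf w:\ (\mathbb C^J,\mathcal Q_0)\longrightarrow\mathbb C^J .\tag{5.5}
$$

Group the indices into blocks. The first block is $j\le\nu$, and the others are the sets with equal $\beta_j$. The number $w_j$ is constant on each block, and its ratio between a later and an earlier block tends to zero.

Choose a $\mathcal Q_0$-orthonormal basis adapted to the nested subspaces on which the first one, two, three, … blocks of $\ell$ vanish. In this basis the coordinates $\ell$ are given by a fixed, invertible, block lower triangular matrix $\mathsf T$. Conjugation by $\mathsf w$ suppresses its off-diagonal blocks, so
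$$
\mathsf w\mathsf T=(\mathsf w\mathsf T\mathsf w^{-1})\,\mathsf w=(1+o(1))\,\mathsf T_{\rm diag}\,\mathsf w .
$$
Consequently, for $j$ in a given block,
$$
s_j^2=\tfrac12|w_j|^2\,\kappa_j\,(1+o(1)).\tag{5.6}
$$
Here the $\kappa_j$ are the nonzero stationary values of $|\ell_{\rm block}(u)|^2/N(u)^2$ among those $u\in\mathcal S_0$ whose earlier blocks vanish. They are finite, and there are as many as there are indices in the block, because $\mathsf T$ is invertible.

Consider a block with $\beta_j=\beta\ge0$. By the expansion property, the solutions in question form exactly the space $\mathcal V_\beta$, and $\ell_{\rm block}=c(u)$. On that space $N^2=2|a|^2$, so $\kappa_j=\sigma_j^{\rm match}/2$. In particular $0<\sigma_j^{\rm match}<\infty$.

Since $s_j\to0$, equation (2.8) becomes
$$
\sigma_j=\frac n2\,|w_j|^2\,\sigma_j^{\rm match}\,(1+o(1)).
$$
Using (3.8) and $|\Gamma(1-in)|^2=\pi n/\sinh\pi n$, we find $\frac n2|w_j|^2=\sigma_j^{\rm near}$, including when $\beta_j=0$. The constant $\sigma_j^{\rm match}$ does not depend on the admissible sequence, so the error is uniform in $n$. This proves Result 1.

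## 6 Modes below the Breitenlohner–Freedman Bound

In this section we take $\eta_{\max}=0$, so that $\alpha=\epsilon'$. Let $\mathcal V$ be the space of extremal solutions that are $O(x^{-1/2})$ and obey the usual conditions at infinity. Flux conservation on $\mathcal V$ reads
$$
|a|^2+|c^+|^2=|b|^2+|c^-|^2 .\tag{6.1}
$$

### 6.1 The extremal reflection matrix

The operator $\mathcal R$ of Lemma 3 produces functions with $a=0$. We may therefore repeat the proof of that lemma on the space of functions (5.1) with $a(\psi)=0$.

If uniform solvability fails on this space, the proof gives a nonzero solution $g$ of $P_0g=0$ with $b(g)=0$. It lies in $\mathcal X^{-\epsilon'}$ near $x=0$, and its Green pairing with each $\varphi_{j,0}$ vanishes. Lemma 2 gives $a(g)\in\ell^2$. The pairings with the modes $\beta_j=0$ remove the logarithms from its expansion. The pairings with $j\le\nu$ are the polarization of $|c^-|^2-|c^+|^2$. Altogether,
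$$
g\in\mathcal V,\qquad b(g)=0,\qquad c^-(g)=G^*c^+(g).\tag{6.2}
$$

We first apply this at $\tau=0$, replacing $\varphi_j$ for $j\le\nu$ by the dressed powers with $c^+=0$. This amounts to setting $G=0$. Then (6.1) and (6.2) give $a(g)=0$, and $g=0$ by (4.3). So the inhomogeneous extremal equation is always solvable with $a=c^+=0$.

It follows that every pair $(a,c^+)$ is realized in $\mathcal V$. The solution is unique, by (6.1) and (4.3). The symmetric argument applies to $(b,c^-)$. Hence the map $(a,c^+)\mapsto(b,c^-)$ is unitary. We write its second row as
$$
c^-=\mathsf t\,a+\mathsf r\,c^+,\qquad\mathsf t\mathsf t^*+\mathsf r\mathsf r^*=1 .
$$
The matrix $\mathsf r$ describes the reflection, by the extremal exterior, of waves that come up the throat.

Lemma 3 provides solutions with $c^+=0$ and arbitrary $c^-$. So $\mathsf t$ is onto and $\|\mathsf r\|<1$.

### 6.2 Derivation of Result 2

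A solution in $\mathcal S_0$ whose first block is $\ell\in\mathbb C^\nu$ has $c^\pm=\mathsf c^\pm\ell$. Its incoming amplitude is constrained only by $\mathsf ta=(1-\mathsf rG)\,\mathsf c^-\ell$. The smallest incoming flux is therefore $\ell^*\mathsf M\ell$, where
$$
\mathsf M=(\mathsf c^-)^*(1-\mathsf rG)^*(1-\mathsf r\mathsf r^*)^{-1}(1-\mathsf rG)\,\mathsf c^- .
$$
By (3.12) and (6.1), $N^2=2|a|^2-\frac n2|\ell|^2$.

Let $\mathsf m_1\le\dots\le\mathsf m_\nu$ be the eigenvalues of $\mathsf M$. Applying (5.6) to the first block gives $s_j^{-2}=4\mathsf m_j-n+o(1)$. For $n\ne0$, equation (2.8) turns this into
$$
\frac n{2\sigma_j}=\mathsf m_j+o(1),\qquad j\le\nu .\tag{6.3}
$$
The matrix $\mathsf M$ is continuous in $n$ and in the phases $\tau^{i\delta_j}$. Hence (6.3) holds uniformly, with no condition on the determinant.

When $\det(1-\mathsf rG)$ stays away from zero, the $\mathsf m_j$ are bounded below. By (3.12), $\frac n2|\mathsf c^-|^{-2}=1-G^*G$, so $\frac n2\mathsf M^{-1}$ is similar to the matrix (2.14). This gives the stated eigenvalues. For $n\ge0$, equation (3.12) gives $\|G\|\le1$, and the condition on the determinant follows from $\|\mathsf r\|<1$.

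It remains to construct $\mathbb S$. For a solution of (6.2), unitarity and $b=0$ give $c^+=\mathsf r^*c^-$. Then $(1-G^*\mathsf r^*)c^-=0$, so $c^-=0$ and $g=0$. The inhomogeneous problem with $a=0$ is thus solvable for small $\tau$, and every incoming amplitude is realized in $\mathcal S_\tau$.

Finally, $1+ns_1^2$ is positive for small $\tau$. This follows from the formula for $s_1^{-2}$ above if $\nu>0$, and from $s_1\to0$ if $\nu=0$. So the incoming amplitude determines the solution. This proves Result 2.

## 7 Comparison with the CFT and with Kerr

The absorption rate computed from a thermal CFT two-point function is proportional to [4, 6, 7]
$$
T_L^{2h_L-1}T_R^{2h_R-1}\,\sinh\pi(\tilde\omega_L+\tilde\omega_R)\,\big|\Gamma(h_L+i\tilde\omega_L)\big|^2\,\big|\Gamma(h_R+i\tilde\omega_R)\big|^2 .
$$
For $\beta_j>0$, this agrees with (2.12), up to normalization, when
$$
h_L=h_R=\tfrac12+\beta_j,\qquad T_R\propto T_H,\qquad\tilde\omega_L=k=\sum_i\frac{m_i}{2\pi T_{\phi^i}}+\frac q{2\pi T_e},\qquad\tilde\omega_R=n-k .
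$$
Here $T_{\phi^i}=1/(2\pi k^i)$ and $T_e=1/(2\pi e)$ are the Frolov–Thorne temperatures. The dictionary found for Kerr–Newman therefore holds unchanged for the whole class of Section 2.1.

The entries of $G$ are the retarded correlator $\tau^{2\beta}\mathcal A(-\beta)/\mathcal A(\beta)$ continued to $\beta=-i\delta_j$. Formula (2.14) has the Fabry–Pérot form, with the throat and the exterior as the two mirrors. For $\nu=1$ it reduces to
$$
\sigma_1=\frac{(1-|\mathsf r|^2)(1-|G|^2)}{|1-\mathsf rG|^2}+o(1),
$$
whose leading term is periodic in $\log T_H$.

As a check, consider a massless scalar with $m>0$ on Kerr. Near the horizon $x\simeq(r-M)/(2M^2)$. Moreover $k=m$ and $\tau\simeq\tau_H/(2M)$, where $\tau_H=(r_+-r_-)/r_+$.

At extremality and $\omega_*=m/(2M)$, the radial equation is the Coulomb wave equation with angular momentum $\beta-\frac12$ and Sommerfeld parameter $-m$. The normalization of the regular Coulomb function gives
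$$
\sigma^{\rm match}=2\,(2Mm)^{2\beta}e^{\pi m}\,\frac{|\Gamma(\frac12+\beta+im)|^2}{\Gamma(1+2\beta)^2}.
$$
Result 1 then yields
$$
\sigma\simeq(m\tau_H)^{2\beta}e^{\pi m}\,\frac{\sinh\pi n}\pi\,\frac{|\Gamma(\frac12+\beta+im)|^4\,|\Gamma(\frac12+\beta+i(n-m))|^2}{\Gamma(2\beta)^2\,\Gamma(1+2\beta)^2}.
$$
This is the spin-zero case of Eq. (6.22) of [6], including its normalization.

## 8 Summary and Open Problems

### 8.1 Summary

The CFT form of near-superradiant scalar absorption follows from the AdS$_2$ throat, timelike symmetry orbits and asymptotic flatness. Every real near-horizon weight appears in the spectrum of the absorption operator with a nonzero coefficient. At leading order, the rest of the spacetime enters only through one constant per real weight and one finite reflection matrix for the complex weights.

These are statements about classical scalar probes. They extend the evidence for the correspondence to non-separable backgrounds, but they do not establish the existence of a dual field theory.

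### 8.2 Set of open problems

1. Our errors are uniform in $n$ but not in $j$ or $m_i$, and the compactness arguments give no rate. Obtain the first correction in $T_H$.
2. Extend the analysis to AdS and de Sitter asymptotics, where Section 4 must be replaced.
3. Extend the results to spinor, electromagnetic and gravitational perturbations of non-separable backgrounds. The algebra of Section 5.3 does not depend on spin, but new estimates are needed.
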